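\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\T}{\tau}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Davis decomposition with operator domination]{A noncommutative Davis decomposition with operator domination and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every adapted sequence $\xi$ of measurable operators splits as $\xi=y+z$, where the squared conditioned square function of $z$ is dominated in the operator order by a multiple of the squared square function of $\xi$, and the diagonal part $y$ obeys a logarithmic distributional estimate of optimal order. This single decomposition controls the diagonal, conditioned and column norms for all $0<p\le\infty$, which answers questions of Randrianantoanina, Wu and Xu. As applications, we obtain the Davis inequality for adapted sequences in every symmetric quasi-Banach space, and for martingales in every fully symmetric Banach space with an absolute constant. The corresponding $\Phi$-moment inequalities hold without the $\Delta_2$-condition.
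\end{abstract}

\maketitle

\section{Introduction}

The decomposition of Davis \cite{Davis} separates the large jumps of a martingale from a remainder whose increments are bounded by the past. It is the standard way of passing from square functions to conditioned square functions. Its noncommutative form for $\HH_1^c$ was found by duality by Junge and Mei \cite{JM} and by Perrin \cite{Perrin}. Junge and Perrin \cite{JP} gave a construction for $1\le p<2$, and Hong, Junge and Parcet \cite{HJP} applied it to asymmetric maximal inequalities.

Our starting point is the work of Randrianantoanina, Wu and Xu \cite{RWX}. For $2/3\le p<2$, they split an adapted sequence $\xi\in L_p(\M;\ell_2^c)\cap L_\infty(\M;\ell_2^c)$ into adapted sequences $y$ and $z$ with
\begin{equation}\label{old}
\|y\|_{\ell_p(L_p(\M))}+\|z\|_{L_p^{\rm cond}(\M;\ell_2^c)}\le C_p\|\xi\|_{L_p(\M;\ell_2^c)},
\end{equation}
keeping control of both parts in $L_q(\M;\ell_2^c)$ for $2\le q\le\infty$. For $0<p<2/3$ they obtained \eqref{old} with the larger diagonal space $L_p(\M;\ell_1^c)$. They left open both \eqref{old} itself and the simultaneous control of norms in that range. They also proved the inclusion $\HH_E^c\subseteq\h_E^d+\h_E^c$ for spaces $E\in{\rm Int}(L_p,L_q)$ with the Fatou property, $1<p<q<\infty$, and asked about $p=1$.

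The closest later results are due to Randrianantoanina. In \cite{R1} he extended the Davis decomposition to Orlicz spaces with indices in $(0,2)$, with a diagonal space of type $L_\Phi(\M;\ell_1^c)$, and to Lorentz spaces. In \cite{R2} he showed that the \emph{equality} $\HH_E^c=\h_E^d+\h_E^c$ characterizes the interpolation spaces of $(L_1,L_2)$, which solves one of the problems in \cite{RWX}. All these results are estimates of norms or moments, under restrictions on the indices.

We show that an operator inequality lies behind them. Every adapted sequence $\xi$ has an adapted decomposition $\xi=y+z$ such that, for all $N\ge1$ and $\lambda>0$,
\begin{align}
\sum_{n=1}^N\big(|z_n|^2+\E_{n-1}|z_n|^2\big)&\le C\sum_{n=1}^{N-1}|\xi_n|^2,\label{new1}\\
\sum_{n=1}^N\T\big(\chi_{(\lambda,\infty)}(|y_n|)\big)&\le C\,\T\Big(\log_+\Big[\frac{C}{\lambda}\Big(\sum_{n=1}^N|\xi_n|^2\Big)^{1/2}\Big]\Big).\label{new2}
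\end{align}
Here $C$ is an absolute constant, and no integrability is assumed. The logarithm in \eqref{new2} is of optimal order. We have not found the domination of the conditioned sum in \eqref{new1} in the literature, even for classical martingales.

It follows that one decomposition satisfies \eqref{old}, together with the column estimates, for every $0<p\le\infty$. This settles both questions of \cite{RWX} for $p<2/3$. The same decomposition works in every symmetric quasi-Banach space. For martingales it gives the \emph{inclusion} $\HH_E^c\subseteq\h_E^d+\h_E^c$ for every $E\in{\rm Int}(L_1,L_\infty)$, and its $\Phi$-moment version for every convex $\Phi$. So the lower Burkholder--Gundy inequality \cite{PX} implies the lower Burkholder/Rosenthal inequality \cite{JX} in all these settings, with an absolute loss.

The constructions in \cite{JP,RWX} multiply $\xi_n$ by weights built from its square function. We keep instead a positive operator in reserve. At time $n$ the reserve receives $|\xi_n|^2$ and pays out a small multiple of $|z_n|^2+\E_{n-1}|z_n|^2$. We choose $z_n$ small relative to the current reserve, at all scales at once, by means of Arveson's distance formula \cite{Arveson}. Positivity of the reserve gives \eqref{new1}, and the growth of its truncated determinant gives \eqref{new2}. Two ideas here are borrowed from matrix algorithms. Keeping a matrix positive with the help of a potential is the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Counting large increments by a determinant is used in online row sampling \cite{CMP}.

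Section~2 fixes notation and recalls the Fuglede--Kadison determinant. Section~3 contains the main result (Theorem~\ref{main}), its consequences in $L_p$, and its martingale version (Theorem~\ref{mart}). Section~4 treats symmetric spaces and modular inequalities.

\section{Preliminaries}

\subsection{Noncommutative symmetric spaces}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\T$, and let $L_0(\M)$ be the $*$-algebra of $\T$-measurable operators. We write $\|\cdot\|$ for the operator norm, and $q^\perp=1-q$ for a projection $q$. For $a\in L_0(\M)$, let
\[
d_a(\lambda)=\T\big(\chi_{(\lambda,\infty)}(|a|)\big),\qquad \mu_t(a)=\inf\{\lambda>0: d_a(\lambda)\le t\}.
\]
We use the following standard facts \cite{FK,DDP}. We have $d_{a^*}=d_a$, $\mu(vaw)\le\|v\|\|w\|\mu(a)$ and
\[
d_{a+b}(\lambda+\lambda')\le d_a(\lambda)+d_b(\lambda').
\]
If $\|qa\|\le\lambda$ for a projection $q$, then $d_a(\lambda)\le\T(q^\perp)$. If $0\le a\le b$, then $d_a\le d_b$, and if $0\le a_j\uparrow a$, then $d_{a_j}\uparrow d_a$. For a continuous nondecreasing $\Phi$ with $\Phi(0)=0$,
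\begin{equation}\label{layer}
\T(\Phi(|a|))=\int_0^\infty\Phi(\mu_t(a))\,dt=\int_0^\infty d_a(\lambda)\,d\Phi(\lambda).
\end{equation}

A quasi-Banach function space $E$ on $(0,\infty)$ is \emph{symmetric} if $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. We put $\|a\|_{E(\M)}=\|\mu(a)\|_E$.

We write $a\prec\prec b$ if $\int_0^t\mu(a)\le\int_0^t\mu(b)$ for all $t>0$. This is equivalent to $\T(\Phi(|a|))\le\T(\Phi(|b|))$ for all convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. The integral $\int_0^t\mu(a)$ is the $K$-functional of $a$ for the couple $(L_1(\M),\M)$. A symmetric Banach function space $E$ is \emph{fully symmetric} if $g\in E$ and $f\prec\prec g$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. By the Calder\'on--Mityagin theorem, these are the members of ${\rm Int}(L_1,L_\infty)$, up to renorming \cite{BS}.

\subsection{Determinants}
For a projection $f$ of finite trace, set
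\[
\LL_f=\{a\in fL_0(\M)f:\T(\log_+|a|)<\infty\},\qquad \ell_f(a)=\int_0^{\T(f)}\log\mu_t(a)\,dt .
\]
Thus $\ell_f$, with values in $[-\infty,\infty)$, is the logarithm of the unnormalized Fuglede--Kadison determinant of $f\M f$. By Haagerup and Schultz \cite[Section~2]{HS}, $\LL_f$ is a $*$-algebra and
\begin{equation}\label{mult}
\ell_f(ab)=\ell_f(a)+\ell_f(b),\qquad a,b\in\LL_f.
\end{equation}
It is clear that $\ell_f(a^*)=\ell_f(a)$, that $\ell_f$ is monotone on positive operators, and that $\ell_{e+\pi}(a+b)=\ell_e(a)+\ell_\pi(b)$ for orthogonal $e,\pi$ and positive $a\in\LL_e$, $b\in\LL_\pi$. Since $\mu(faf)\le\mu(a)$, we also have
\begin{equation}\label{compress}
\ell_f(faf)\le\T(\log_+a),\qquad a\ge0.
\end{equation}
Finally, if $f=e+\pi$ with $e,\pi$ orthogonal and $h=\pi he\in\LL_f$, then
\begin{equation}\label{unip}
\ell_f(f+h)=0.
\end{equation}
Indeed, $f+h$ has inverse $f-h$ in $\LL_f$, so $\ell_f(f+h)$ is finite. Now apply \eqref{mult} to the identity $(e+2\pi)(f+h)(e+\pi/2)=(f+h)^2$.

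\subsection{Martingales and Hardy spaces}
Fix an increasing sequence $(\M_n)_{n\ge1}$ of von Neumann subalgebras of $\M$ with trace preserving normal conditional expectations $\E_n$. Put $\M_0=\M_1$ and $\E_0=\E_1$. A sequence $\xi=(\xi_n)_{n\ge1}$ is \emph{adapted} if $\xi_n\in L_0(\M_n)$ for all $n$. We set $S_{c,0}(\xi)=0$ and
\[
S_{c,N}(\xi)=\Big(\sum_{n=1}^N|\xi_n|^2\Big)^{1/2},\qquad s_{c,N}(\xi)=\Big(\sum_{n=1}^N\E_{n-1}|\xi_n|^2\Big)^{1/2}.
\]
We drop $N$ for the infinite sums, when their partial sums are bounded above in $L_0(\M)$.

We need $\E_n|a|^2$ for operators $a=vw$ with $v\in\M$ and $w\in L_0(\M_n)$. We define it by
\[
\E_n|a|^2=w^*\E_n(|v|^2)w.
\]
If $f\in\M_n$ is a projection with $wf$ bounded, then $f(\E_n|a|^2)f=\E_n(|af|^2)$. Such $f$ exist with $\T(f^\perp)$ arbitrarily small. Hence the definition does not depend on the factorization, and it agrees with the usual one for $a\in L_2(\M)+\M$.

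The spaces $L_p(\M;\ell_2^c)$ and $L_p^{\rm cond}(\M;\ell_2^c)$ have the quasi-norms $\|S_c(\xi)\|_p$ and $\|s_c(\xi)\|_p$. For $p<\infty$ the second space is the completion of the finite sequences in $L_p(\M)\cap\M$. A sequence $y$ is also viewed as the operator $\bigoplus_ny_n$ affiliated with $\M\overline{\otimes}\ell_\infty$, so that $d_y=\sum_nd_{y_n}$.

A \emph{martingale} is a sequence $x=(x_n)$ in $L_1(\M)+\M$ with $\E_n(x_{n+1})=x_n$. Its square functions are those of its differences $dx_n=x_n-x_{n-1}$, where $x_0=0$. The Hardy norms are
\[
\|x\|_{\HH_E^c}=\|S_c(x)\|_{E(\M)},\qquad\|x\|_{\h_E^c}=\|s_c(x)\|_{E(\M)},\qquad\|x\|_{\h_E^d}=\|dx\|_{E(\M\overline{\otimes}\ell_\infty)}.
\]
Row versions are obtained by taking adjoints.

\section{Davis-type decompositions}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $\xi$ be an adapted sequence in $L_0(\M)$. There are adapted sequences $y$ and $z$ with the following properties:
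\begin{enumerate}[{\rm(i)}]
\item $\xi=y+z$;
\item $z_n=u_nw_{n-1}$, where $u_n\in\M_n$, $\|u_n\|\le2$, $0\le w_{n-1}\in L_0(\M_{n-1})$ and $w_{n-1}^2\le S_{c,n-1}^2(\xi)$;
\item for every $N\ge1$,
\[
S_{c,N}^2(z)+s_{c,N}^2(z)\le2^{10}S_{c,N-1}^2(\xi)\quad\text{and}\quad S_{c,N}^2(y)\le33^2S_{c,N}^2(\xi);
\]
\item for every $N\ge1$ and $\lambda>0$,
\[
\sum_{n=1}^Nd_{y_n}(\lambda)\le40\,\T\Big(\log_+\frac{8S_{c,N}(\xi)}{\lambda}\Big).
\]
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. The first replaces the spectral projections of a monotone sequence by nested ones.

\begin{lemma}\label{nested}
Let $(B_k)_{k\in\Z}$ be a decreasing sequence of positive operators in $L_0(\M)$. Suppose that $\delta_k=d_{B_k}(1)$ tends to $0$ as $k\to+\infty$. Then there is an increasing sequence of projections $(q_k)_{k\in\Z}$ in $\M$ such that
\[
q_kB_kq_k\le q_k\quad\text{and}\quad\T(q_k^\perp)\le4\delta_k,\qquad k\in\Z.
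\]
\end{lemma}

\begin{proof}
For $m\in\Z$, the set $I_m=\{k:\delta_k\le2^m\}$ is a half-line or all of $\Z$. The operators $(1+B_k)^{-1}$ decrease when $k$ decreases. Let $H_m$ be their infimum over $k\in I_m$, and let $f_m=\chi_{[1/2,1]}(H_m)$. Then
\[
\T(f_m^\perp)=d_{1-H_m}(1/2)=\sup_{k\in I_m}d_{1-(1+B_k)^{-1}}(1/2)=\sup_{k\in I_m}\delta_k\le2^m.
\]
For $k\in I_m$ we have $f_m\le2(1+B_k)^{-1}$. This gives $\|f_m(1+B_k)^{1/2}\|^2\le2$, that is, $f_mB_kf_m\le f_m$.

Put $q_k=0$ if $\delta_k=\infty$, and otherwise
\[
q_k=\bigwedge\{f_m:2^m<2\delta_k\},
\]
an empty infimum being $1$. The sequence $(q_k)$ increases, and $\T(q_k^\perp)\le\sum_{2^m<2\delta_k}2^m\le4\delta_k$. If $0<\delta_k<\infty$, the largest $m$ with $2^m<2\delta_k$ satisfies $2^m\geq\delta_k$. Then $k\in I_m$ and $q_k\le f_m$, so $q_kB_kq_k\le q_k$. If $\delta_k=0$, then $B_k\le1$ and the same inequality holds.
\end{proof}

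The second lemma is a form of Arveson's distance formula \cite{Arveson}. We include the usual proof, based on Parrott's completion \cite{Parrott}, to show that the solution lies in $\M$.

\begin{lemma}\label{arveson}
Let $(q_k)_{k\in\Z}$ be increasing projections and $(e_k)_{k\in\Z}$ decreasing projections in $\M$. Let $X_k\in L_0(\M)$ satisfy $X_ke_j=X_j$ for $j\ge k$, and $\|q_kX_k\|\le1$. Then there is a contraction $u\in\M$ with $q_kue_k=q_kX_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $q,e$ be projections, and let $\alpha=q\alpha$ and $\beta=\beta e$ be contractions in $\M$ with $\alpha e=q\beta=:a$. We first find a contraction $u'\in\M$ with $qu'=\alpha$ and $u'e=\beta$. Since $aa^*+\alpha e^\perp\alpha^*\le q$ and $a^*a+\beta^*q^\perp\beta\le e$, there are contractions $v=qve^\perp$ and $v'=q^\perp v'e$ in $\M$ with
\[
\alpha e^\perp=(q-aa^*)^{1/2}v,\qquad q^\perp\beta=v'(e-a^*a)^{1/2}.
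\]
Take $u'=a+\alpha e^\perp+q^\perp\beta-v'a^*v$. Decomposing the domain by $(e,e^\perp)$ and the range by $(q,q^\perp)$, we have
\[
u'=\begin{pmatrix}q&0\\0&v'\end{pmatrix}\begin{pmatrix}a&(q-aa^*)^{1/2}\\(e-a^*a)^{1/2}&-a^*\end{pmatrix}\begin{pmatrix}e&0\\0&v\end{pmatrix}.
\]
The middle factor is unitary, so $u'$ is a contraction.

Now fix $m\geq1$. The contraction $q_{-m}X_{-m}$ solves the required equation of index $-m$. Suppose that a contraction $u$ solves the equations of indices $-m,\dots,k$. Apply the first step with $q=q_k$, $e=e_{k+1}$, $\alpha=q_ku$ and $\beta=q_{k+1}X_{k+1}$. This is possible because $\alpha e=q_kX_{k+1}=q\beta$. The resulting $u'$ solves the equations of indices $-m,\dots,k+1$. Thus some contraction $u_m$ solves all equations with $|k|\le m$. Any weak$^*$ cluster point of $(u_m)$ solves them all.
\end{proof}

The last two lemmas concern one step of the construction. Given $R,\eta\in L_0(\M)$ with $R\ge0$, put for $k\in\Z$
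\begin{equation}\label{notation}
\begin{gathered}
e_k=\chi_{(4^k,\infty)}(R),\qquad X_k=\eta R^{-1/2}e_k,\qquad Y_k=2^{-k}\eta e_k^\perp,\\
\Gamma_k=\max\Big\{\T\big(\log(1+|X_k|^2)\big),\ (\log2)\,d_{|Y_k|^2}(2)\Big\}\in[0,\infty].
\end{gathered}
\end{equation}
Here $R^{-1/2}e_k$ is the bounded operator given by functional calculus.

\begin{lemma}\label{step}
There is $u\in\M$ with $\|u\|\le2$ such that, with $y=\eta-uR^{1/2}$,
\[
d_y(2^{k+2})\le10\,\Gamma_k\quad\text{and}\quad\|ue_k\|_2^2\le43\,\Gamma_k,\qquad k\in\Z.
\]
\end{lemma}

\begin{proof}
Let
\[
B_k=\tfrac14(X_kX_k^*+Y_kY_k^*)=\tfrac14\,\eta\,\max(R,4^k)^{-1}\eta^*.
\]
This sequence decreases, and $\delta_k=d_{B_k}(1)\le d_\eta(2^{k+1})\to0$ as $k\to+\infty$. Moreover,
\[
\delta_k\le d_{|X_k|^2}(2)+d_{|Y_k|^2}(2)\le\Big(\frac1{\log3}+\frac1{\log2}\Big)\Gamma_k\le\frac52\,\Gamma_k.
\]
Lemma~\ref{nested} gives increasing projections $q_k$ with
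\[
\|q_kX_k\|\le2,\qquad\|q_kY_k\|\le2,\qquad\T(q_k^\perp)\le10\,\Gamma_k.
\]
By Lemma~\ref{arveson}, applied to $X_k/2$, there is $u\in\M$ with $\|u\|\le2$ and $q_kue_k=q_kX_k$ for all $k$.

We have $q_kye_k=q_k\eta e_k-q_kX_kR^{1/2}=0$. Therefore
\[
q_ky=2^kq_kY_k-q_kuR^{1/2}e_k^\perp
\]
has norm at most $2^{k+2}$, and $d_y(2^{k+2})\le\T(q_k^\perp)\le10\,\Gamma_k$.

Next, $\mu(q_kX_k)^2\le\min\{\mu(X_k)^2,4\}$, and $\min\{t,4\}\le3\log(1+t)$ for $t\ge0$. Hence
\[
\|ue_k\|_2^2=\|q_kX_k\|_2^2+\|q_k^\perp ue_k\|_2^2\le3\,\Gamma_k+4\,\T(q_k^\perp)\le43\,\Gamma_k.\qedhere
\]
\end{proof}

Both costs in Lemma~\ref{step} are measured by $\Gamma_k$. We now show that they are paid for by the growth of the potential
\[
\Lambda_k(a)=\T\big(\log_+(4^{-k}a)\big),\qquad a\ge0.
\]

\begin{lemma}\label{potential}
Keep the notation \eqref{notation} and fix $k\in\Z$. Assume that $A=R+|\eta|^2$ satisfies $d_A(4^k)<\infty$ and $\Lambda_k(A)<\infty$. Let $V\in\M$ with $0\le V\le1/4$, and put
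\[
R'=R^{1/2}(1-V)R^{1/2}+|\eta|^2.
\]
Then $\Gamma_k<\infty$ and
\[
\Lambda_k(R')\ge\Lambda_k(R)+\Gamma_k-4\,\T(e_kVe_k).
\]
\end{lemma}

\begin{proof}
By scaling we may take $k=0$, and we drop the index. Let $\pi=\chi_{(2,\infty)}(|Y|^2)$, so that $\pi\le e^\perp$, and let $f=e+\pi$. Both $\T(e)$ and $\T(\pi)$ are at most $d_A(1)$, hence finite. Since $\Lambda(A)<\infty$, the operators $R^{1/2}e$ and $f|\eta|^2f$ lie in $\LL_f$. This justifies the uses of \eqref{mult} below.

Put $W=2eVe$, so that $0\le W\le e/2$. From $V\le2eVe+2e^\perp Ve^\perp$ we get $1-V\ge e-W$. Thus
\[
R'\ge G+|\eta|^2,\qquad\text{where }G=R^{1/2}(e-W)R^{1/2}\in\LL_e.
\]
Since $\log(1-t)\ge-2t$ on $[0,1/2]$,
\[
\ell_e(G)=\ell_e(Re)+\ell_e(e-W)\ge\Lambda(R)-4\,\T(eVe).
\]
We have $\Lambda(R')\le\Lambda(A)<\infty$, so it remains to prove that $\Lambda(R')\ge\ell_e(G)+\Gamma$. We treat the two terms in $\Gamma$ separately.

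Let $C=(e-W)^{1/2}R^{1/2}$ and $\widetilde X=X(e-W)^{-1/2}$, the inverse being taken in $e\M e$. Then $G=C^*C$, $\widetilde XC=\eta e$ and $\mu(\widetilde X)\ge\mu(X)$. Consequently
\[
eR'e\ge G+e|\eta|^2e=C^*\big(e+|\widetilde X|^2\big)C.
\]
By \eqref{compress} and \eqref{mult},
\[
\Lambda(R')\ge\ell_e(G)+\T\big(\log(1+|X|^2)\big).
\]

For the other term, let $b=\pi|\eta|^2\pi$ and $g=\pi|\eta|^2e$. Since $b=\pi|Y|^2\pi\ge2\pi$, the operator $b$ has a bounded inverse in $\pi\M\pi$. As $\eta\pi b^{-1/2}$ is a partial isometry, we have $g^*b^{-1}g\le e|\eta|^2e$. With $T=f+b^{-1}g$, it follows that
\[
T^*(G+b)T=G+b+g+g^*+g^*b^{-1}g\le G+f|\eta|^2f\le fR'f.
\]
By \eqref{unip}, $\ell_f(T)=0$. Using \eqref{compress} and \eqref{mult} again, we obtain
\[
\Lambda(R')\ge\ell_f(G+b)=\ell_e(G)+\ell_\pi(b)\ge\ell_e(G)+(\log2)\,\T(\pi).
\]
Since $\T(\pi)=d_{|Y|^2}(2)$, the lemma follows.
\end{proof}

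\begin{proof}[Proof of Theorem~\ref{main}]
Let $c=2^{-10}$ and $R_0=0$. Suppose that $0\le R_{n-1}\in L_0(\M_{n-1})$ has been constructed. Apply Lemma~\ref{step} in the algebra $\M_n$ to $R=R_{n-1}$ and $\eta=\xi_n$, and let $u_n\in\M_n$ be the resulting operator. Define
\[
w_{n-1}=R_{n-1}^{1/2},\qquad z_n=u_nw_{n-1},\qquad y_n=\xi_n-z_n,
\]
and
\[
V_n=c\big(|u_n|^2+\E_{n-1}|u_n|^2\big),\qquad R_n=w_{n-1}(1-V_n)w_{n-1}+|\xi_n|^2.
\]
Since $0\le V_n\le8c\le1/4$, we have $R_n\in L_0(\M_n)$ and $R_n\ge|\xi_n|^2$. The induction can therefore continue. The sequences $y$ and $z$ are adapted, and (i) holds.

By construction,
\[
R_n=R_{n-1}+|\xi_n|^2-c\big(|z_n|^2+\E_{n-1}|z_n|^2\big).
\]
Summing gives
\begin{equation}\label{reserve}
R_N=S_{c,N}^2(\xi)-c\big(S_{c,N}^2(z)+s_{c,N}^2(z)\big).
\end{equation}
In particular $R_N\le S_{c,N}^2(\xi)$, which proves (ii). The first inequality of (iii) follows from \eqref{reserve} and $R_N\ge|\xi_N|^2$. The second follows from the first and from $|y_n|^2\le33|\xi_n|^2+\frac{33}{32}|z_n|^2$.

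To prove (iv), fix $N$ and $\lambda$, and write $S=S_{c,N}(\xi)$. We may assume that $L=\T(\log_+(8S/\lambda))$ is finite. Choose $k$ with $2^{k+2}\le\lambda<2^{k+3}$. Since $2^k>\lambda/8$,
\[
d_{S^2}(4^k)<\infty\quad\text{and}\quad\Lambda_k(S^2)\le2L.
\]
For $n\le N$, let $e^{(n)}$ and $\Gamma^{(n)}$ denote the objects $e_k$ and $\Gamma_k$ of \eqref{notation} for the pair $(R_{n-1},\xi_n)$. The projection $e^{(n)}$ belongs to $\M_{n-1}$. This is the key point, because it gives
\[
4\,\T\big(e^{(n)}V_ne^{(n)}\big)=8c\,\|u_ne^{(n)}\|_2^2\le344c\,\Gamma^{(n)}\le\tfrac12\Gamma^{(n)}.
\]
As $R_{n-1}+|\xi_n|^2\le S^2$, Lemma~\ref{potential} applies and yields
\[
\Lambda_k(R_n)-\Lambda_k(R_{n-1})\ge\tfrac12\Gamma^{(n)},
\]
where all terms are finite. Summing over $n$ and using Lemma~\ref{step}, we conclude that
\[
\sum_{n=1}^Nd_{y_n}(\lambda)\le10\sum_{n=1}^N\Gamma^{(n)}\le20\,\Lambda_k(R_N)\le20\,\Lambda_k(S^2)\le40L.\qedhere
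\]
\end{proof}

\begin{remark}
The logarithm in (iv) is forced by (ii). Take $\M=\mathbb C$, fix $C>0$, and let $\xi_n=K^n$ with $K=2C+2$. Then $S_{c,n}(\xi)\le2K^n$. If $\xi=y+z$ with $|z_n|\le CS_{c,n-1}(\xi)$, then $|y_n|\ge2$ for every $n$. At $\lambda=1$ the left side of (iv) equals $N$, while $S_{c,N}(\xi)\le2K^N$. So $\log_+t$ cannot be replaced by a function that is $o(\log t)$ at infinity, whatever the constants.
\end{remark}

It is convenient to integrate (iv). For a continuous nondecreasing $\Phi$ with $\Phi(0)=0$, put
\[
\widetilde\Phi(t)=\int_0^t\Phi(\lambda)\,\frac{d\lambda}{\lambda}=\int_0^\infty\log_+(t/\lambda)\,d\Phi(\lambda).
\]
Then \eqref{layer} and Fubini's theorem give
\begin{equation}\label{integrated}
\sum_{n=1}^N\T\big(\Phi(|y_n|)\big)\le40\,\T\big(\widetilde\Phi(8S_{c,N}(\xi))\big).
\end{equation}

The next result answers the two questions raised before Theorem~3.3 of \cite{RWX}. Note that $y$ and $z$ do not depend on $p$.

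\begin{corollary}\label{Lp}
Let $\xi$ be adapted, and let $\xi=y+z$ be the decomposition of Theorem~\ref{main}. For every $0<p\le\infty$ such that $\xi\in L_p(\M;\ell_2^c)$, we have:
\begin{enumerate}[{\rm(i)}]
\item $\|y\|_{\ell_p(L_p(\M))}\le8(40/p)^{1/p}\|\xi\|_{L_p(\M;\ell_2^c)}$, with constant $8$ when $p=\infty$;
\item $\|z\|_{L_p^{\rm cond}(\M;\ell_2^c)}\le32\|\xi\|_{L_p(\M;\ell_2^c)}$;
\item $\|y\|_{L_p(\M;\ell_2^c)}+\|z\|_{L_p(\M;\ell_2^c)}\le65\|\xi\|_{L_p(\M;\ell_2^c)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p<\infty$, (i) is \eqref{integrated} with $\Phi(t)=t^p$. For $p=\infty$, take $\lambda=8\|S_c(\xi)\|$ in Theorem~\ref{main}(iv). The estimates (ii) and (iii) follow from Theorem~\ref{main}(iii).

It remains to see that $z$ belongs to the completion defining $L_p^{\rm cond}(\M;\ell_2^c)$ when $p<\infty$. The tails $s_c^2(z)-s_{c,N}^2(z)$ decrease to $0$, so they tend to $0$ in $L_{p/2}(\M)$. For fixed $n$, the operator $z_n^{(m)}=z_n\chi_{[0,m]}(w_{n-1})$ lies in $L_p(\M)\cap\M$, and
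\[
\E_{n-1}|z_n-z_n^{(m)}|^2\le4w_{n-1}^2\chi_{(m,\infty)}(w_{n-1}).
\]
The right side tends to $0$ in $L_{p/2}(\M)$ as $m\to\infty$.
\end{proof}

\begin{remark}
We have not optimized the numerical constants, and those of \cite[Theorem~3.1]{RWX} are smaller where that theorem applies. We also do not address the finer diagonal space $L_p(\M;\ell_1^c)$ available for $1<p<2$ in \cite{JP}.
\end{remark}

We turn to martingales. The square function of the conditioned part is again controlled by the past, and the diagonal part is submajorized by the square function.

\begin{theorem}\label{mart}
Every martingale $x$ is a sum of two martingales $x^d$ and $x^c$ such that, for all $N\ge1$:
\begin{enumerate}[{\rm(i)}]
\item $s_{c,N}^2(x^c)\le2^{10}S_{c,N-1}^2(x)$;
\item $S_{c,N}^2(x^c)\le2^{11}S_{c,N-1}^2(x)$ and $S_{c,N}^2(x^d)\le47^2S_{c,N}^2(x)$;
\item $(dx_n^d)_{n\le N}\prec\prec640\,S_{c,N}(x)$.
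\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to $\xi=dx$. The operators $w_{n-1}$, $z_n$ and $y_n$ lie in $L_1(\M)+\M$, and $z_1=0$. Set
\[
dx_n^c=z_n-\E_{n-1}(z_n)=v_nw_{n-1},\qquad v_n=u_n-\E_{n-1}(u_n),
\]
and $x^d=x-x^c$. The Kadison--Schwarz inequality gives
\[
\E_{n-1}|v_n|^2\le\E_{n-1}|u_n|^2,\qquad|v_n|^2\le2|u_n|^2+2\E_{n-1}|u_n|^2.
\]
Hence (i) and the first part of (ii) follow from Theorem~\ref{main}(iii). The second part of (ii) follows from $|dx_n^d|^2\le47|dx_n|^2+\frac{47}{46}|dx_n^c|^2$ and $2^{11}\le46^2$.

If $\Phi$ is convex, then $40\widetilde\Phi(8t)\le40\Phi(8t)\le\Phi(320t)$. By \eqref{integrated},
\[
(y_n)_{n\le N}\prec\prec320\,S_{c,N}(x).
\]
Now $dx_1^d=y_1$, and $dx_n^d=y_n-\E_{n-1}(y_n)$ for $n\ge2$. The linear map $y\mapsto dx^d$ given by these formulas has norm at most $2$ on $\ell_1(L_1(\M))$ and on $\ell_\infty(\M)$. It therefore at most doubles the $K$-functional, which proves (iii).
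\end{proof}

In particular, for all $1\le p\le\infty$ at once,
\[
\|x^d\|_{\h_p^d}+\|x^c\|_{\h_p^c}\le672\,\|x\|_{\HH_p^c}.
\]
This should be compared with \cite[Corollary~3.4]{RWX}, where the second exponent $q$ is finite and the constant is of order $q$. For martingales the range $p\ge1$ cannot be enlarged, even in the commutative case \cite[Remark~3.7]{RWX}.

\section{Applications to Davis and Burkholder/Rosenthal inequalities}

\subsection{The case of noncommutative symmetric spaces}
For adapted sequences no assumption on the symmetric space is needed.

\begin{theorem}\label{quasi}
Let $E$ be a symmetric quasi-Banach function space, and let $\xi$ be an adapted sequence with $S_c(\xi)\in E(\M)$. Then the decomposition of Theorem~\ref{main} satisfies
\[
\|y\|_{E(\M\overline{\otimes}\ell_\infty)}+\|s_c(z)\|_{E(\M)}+\|S_c(y)\|_{E(\M)}+\|S_c(z)\|_{E(\M)}\le C_E\|S_c(\xi)\|_{E(\M)},
\]
where $C_E$ depends only on the constant in the quasi-triangle inequality of $E$.
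\end{theorem}

\begin{proof}
The last three terms on the left are controlled by Theorem~\ref{main}(iii). For the first, let $S=S_c(\xi)$. Since $\log_+t$ is at most the number of integers $j\ge0$ with $2^j<t$, Theorem~\ref{main}(iv) gives
\[
d_y(\lambda)\le40\sum_{j\ge0}d_S(2^j\lambda/8)=d_g(\lambda),\qquad\text{where }g=8\sum_{j\ge0}2^{-j}\sum_{i=1}^{40}f_{i,j}.
\]
Here the $f_{i,j}$ are disjointly supported nonnegative functions on $(0,\infty)$, each equimeasurable with $\mu(S)$.

By the Aoki--Rolewicz theorem, there is $0<r\le1$, depending only on the quasi-triangle constant, such that $\|\sum_lg_l\|_E^r\le4\sum_l\|g_l\|_E^r$ for all finite sums. Hence the series defining $g$ converges in $E$, and $\|g\|_E\le C_E\|S\|_{E(\M)}$. Since $\mu(y)\le\mu(g)$, the theorem follows.
\end{proof}

The next result answers the question in \cite[Remark~3.11]{RWX} about $E\in{\rm Int}(L_1,L_q)$ for every $q$, including $q=\infty$. The case $q=2$ is due to Randrianantoanina \cite{R2}.

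\begin{theorem}\label{fully}
Let $E$ be a fully symmetric Banach function space, and let $x$ be a martingale.
\begin{enumerate}[{\rm(i)}]
\item If $x\in\HH_E^c(\M)$, the decomposition of Theorem~\ref{mart} satisfies
\[
\|x^d\|_{\h_E^d}+\|x^c\|_{\h_E^c}\le672\,\|x\|_{\HH_E^c}.
\]
\item If $x=a+b$ with $a\in\HH_E^c(\M)$ and $b\in\HH_E^r(\M)$, then there is a decomposition into martingales $x=x^d+x^c+x^r$ with
\[
\|x^d\|_{\h_E^d}+\|x^c\|_{\h_E^c}+\|x^r\|_{\h_E^r}\le672\big(\|a\|_{\HH_E^c}+\|b\|_{\HH_E^r}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Letting $N\to\infty$ in Theorem~\ref{mart} gives $\mu(s_c(x^c))\le32\mu(S_c(x))$ and $dx^d\prec\prec640S_c(x)$. This proves (i). For (ii), apply (i) to $a$ and to $b^*$, and add the two diagonal parts.
\end{proof}

Thus a lower Burkholder--Gundy estimate in any such $E$ gives the lower Burkholder/Rosenthal estimate, with the constant multiplied by at most $672$. There is no conflict with the characterization in \cite{R2}. The equality $\HH_E^c=\h_E^d+\h_E^c$ also requires the reverse inclusion, which fails for instance for $E=L_q$, $q>2$.

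\subsection{Modular inequalities}
Recall that $\Phi$ is \emph{$p$-convex} if $t\mapsto\Phi(t^{1/p})$ is convex. The following extends \cite[Theorem~4.6(i)]{RWX}, which assumes $p$-convexity for some $p>1$ and $q$-concavity for some $q<\infty$.

\begin{theorem}\label{modular}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\Phi(0)=0$, and let $N\ge1$.
\begin{enumerate}[{\rm(i)}]
\item If $\Phi$ is $p$-convex for some $p>0$, the decomposition of Theorem~\ref{main} satisfies
\[
\sum_{n=1}^N\T\big(\Phi(|y_n|)\big)+\T\big(\Phi(s_{c,N}(z))\big)\le\Big(1+\frac{40}{p}\Big)\T\big(\Phi(32S_{c,N}(\xi))\big).
\]
\item If $\Phi$ is convex, the decomposition of Theorem~\ref{mart} satisfies
\[
\sum_{n=1}^N\T\big(\Phi(|dx_n^d|)\big)+\T\big(\Phi(s_{c,N}(x^c))\big)\le\T\big(\Phi(672S_{c,N}(x))\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), we have $\Phi(\lambda)\le(\lambda/t)^p\Phi(t)$ for $\lambda\le t$, so $\widetilde\Phi\le\Phi/p$. It suffices to combine \eqref{integrated} with Theorem~\ref{main}(iii). In case (ii), use items (i) and (iii) of Theorem~\ref{mart}, together with $\Phi(640t)+\Phi(32t)\le\Phi(672t)$.
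\end{proof}

\begin{example}
The following cases lie outside the hypotheses of the Davis decompositions recalled in the introduction.
\begin{enumerate}[{\rm(i)}]
\item Theorem~\ref{quasi} applies to $E=L_p+L_q$ and to $E=L_p\cap L_q$ with $0<p<2/3$ and $2<q\le\infty$.
\item Theorem~\ref{fully} applies to $E=L_1\cap L_\infty$. A martingale in $\HH_1^c\cap\HH_\infty^c$ is therefore the sum of one in $\h_1^d\cap\h_\infty^d$ and one in $\h_1^c\cap\h_\infty^c$.
\item Theorem~\ref{modular}(ii) applies to $\Phi(t)=e^t-1$, which is not $p$-convex for any $p>1$ and fails the $\Delta_2$-condition.
\end{enumerate}
\end{example}

\end{document}
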